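# A proof of the Kumar–Stembridge inequalities from Weyl's character formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Stembridge proved that if one root system is obtained from another by multiplying roots by positive integers, then its tensor product multiplicities can only be smaller. Their two proofs rest on Littelmann's path model and on the Donkin–Mathieu theorem on good filtrations. We give a short proof that assumes only Weyl's character formula and elementary facts about Weyl groups. A multiplicity counts billiard trajectories in an arrangement of mirrors, and lengthening roots removes mirrors. The counting rule is proved in full, by one induction along a line segment.

## 1. Introduction

Let $R$ be the root system of a complex semisimple Lie algebra, spanning a Euclidean space $E$, with a choice of positive roots. Let $P$ be the weight lattice, $P^+$ the set of dominant weights, and $V(\lambda)$ the irreducible module of highest weight $\lambda\in P^+$. Write $m_R(\lambda;\mu,\nu)$ for the multiplicity of $V(\lambda)$ in $V(\mu)\otimes V(\nu)$. Write $[\lambda_1,\dots,\lambda_n]_R$ for the dimension of the space of invariants in $V(\lambda_1)\otimes\cdots\otimes V(\lambda_n)$.

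Let $R'\subset E'$ be a second such root system, with weight lattice $P'$. An *integer renormalization* from $R'$ to $R$ is a linear isometry $\phi:E'\to E$ together with a function $c:R\to\mathbb Z_{>0}$ such that
$$R'=\{c(\beta)\phi^{-1}(\beta):\beta\in R\}.$$
The positive roots of $R'$ are taken to be those coming from positive roots of $R$.

**Theorem** (Kumar–Stembridge [KS, Theorem 2.1, Corollary 2.2, Theorem 3.3]). *An integer renormalization $\phi$ maps $P'^+$ into $P^+$, and for all dominant weights of $R'$,*
$$m_{R'}(\lambda;\mu,\nu)\le m_R(\phi\lambda;\phi\mu,\phi\nu),\tag{A}$$
$$[\lambda_1,\dots,\lambda_n]_{R'}\le[\phi\lambda_1,\dots,\phi\lambda_n]_R.\tag{B}$$
*In particular, these inequalities hold when $\phi$ is the pullback of characters along an isogeny $G\to G'$ of connected semisimple groups over an algebraically closed field of characteristic $p>0$.*

### Previous proofs

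I know of three routes to the theorem. Each is a short deduction from a substantial theory.

1. The first proof in [KS] compares Lakshmibai–Seshadri chains for $R'$ and $R$, and quotes Littelmann's tensor product rule [L1, L2]. To prove that rule one constructs root operators, shows that they preserve the set of chains, establishes an integrality property, and cancels terms in Weyl's formula. Stembridge [S] gave a self-contained axiomatic treatment. Lenart and Postnikov [LP2, §§4–8] verified his axioms for their alcove model, again using root operators.
2. The second proof in [KS] pulls back invariant sections along an isogeny. It returns to characteristic zero by means of the Donkin–Mathieu theorem [D, M].
3. One can also combine Kashiwara's similarity theorem [K] with the tensor product rule for crystal bases. Pan and Scrimshaw [PS] gave a path-model proof of the similarity theorem.

### What is new

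The contribution of this paper is a complete proof that needs none of these theories. It uses no root operators, crystals, Yang–Baxter equation, quantum groups or cohomology, and no classification of root systems. Their place is taken by the symmetry lemma of §3, which follows directly from a two-term recursion.

The strategy of comparing two positive counting rules is that of [KS]. The trajectories below are a variant of the folded alcove paths of Lenart–Postnikov [LP1, LP2] and Gaussent–Littelmann [GL]; see also [R]. The rule in §4 is a form of the alcove-model tensor product rule, so it is the direct proof of that rule that I claim as new. Discarding paths when they leave the chamber is the familiar idea of the reflection principle; compare [GZ, L2, S].

### What is assumed

Let $W$ be the Weyl group, $\ell$ its length function, $C$ the open dominant chamber, and $\rho$ the sum of the fundamental weights. We use these textbook facts ([H2, §§1.4, 1.6, 5.7] and [H1, §24.3]).

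* **(F1)** For $w\in W$ and a positive root $\beta$, we have $\ell(ws_\beta)<\ell(w)$ if and only if $w\beta<0$.
* **(F2)** For a simple root $\alpha$, the reflection $s_\alpha$ changes the sign of no root except $\pm\alpha$. Also, $\ell(s_\alpha w)$ equals $\ell(w)-1$ if $w^{-1}\alpha<0$, and $\ell(w)+1$ otherwise.
* **(F3)** For $f\in\mathbb Z[P]$ put $J(f)=\sum_{w\in W}(-1)^{\ell(w)}w(e^\rho f)$. The character of $V(\lambda)$ is $\chi_\lambda=J(e^\lambda)/J(1)$.

## 2. Trajectories

A *mirror* is a hyperplane $\{x:\langle x,\beta^\vee\rangle=k\}$ with $\beta\in R$ and $k\in\mathbb Z$. Let $\tau_\eta$ denote translation by $\eta$, and let $\widetilde W$ be the group of affine maps $g=\tau_\eta\bar g$ with $\eta\in P$ and $\bar g\in W$. This group permutes the mirrors and contains the reflections in them. We write $\ell(g)$ for the length $\ell(\bar g)$ of the *linear part* of $g$.

Fix $\mu\in P^+$. Choose $\epsilon\in E$ such that $0<\langle\epsilon,\beta^\vee\rangle<1$ for all $\beta>0$, and such that no point of the segment from $\epsilon$ to $\epsilon+\mu$ lies on two mirrors. A generic point of $C$ near $0$ will do.

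The endpoints of the segment lie on no mirror. Let $H_1,\dots,H_N$ be the mirrors it crosses, in order. Removing the crossing points leaves intervals $I_0,\dots,I_N$, with $\epsilon\in I_0$ and $\epsilon+\mu\in I_N$. For every $g\in\widetilde W$, the interval $gI_j$ meets no mirror. Let $r_j$ be the reflection in $H_j$, and let $\beta_j$ be the positive root orthogonal to $H_j$. Since $\mu$ is dominant and the segment crosses $H_j$, we have $\langle\mu,\beta_j^\vee\rangle>0$.

**Definition.** A *trajectory* is a sequence $(g_0,\dots,g_N)$ in $\widetilde W$ such that $\ell(g_N)=0$ and each step is either

* a *pass*: $g_j=g_{j-1}$; or
* a *bounce*: $g_j=g_{j-1}r_j$ and $\ell(g_j)=\ell(g_{j-1})-1$.

It goes *from* the weight $g_0(0)$ *to* the weight $g_N(\mu)$. It is *dominant* if $g_jI_j\subset C$ for all $j$.

The closures of the intervals $g_jI_j$ join up to form the path of a billiard ball. The ball may pass through any mirror, and may bounce off it if this lowers $\ell$ by exactly one.

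For example, take $\mathfrak{sl}_2$, where $P=\mathbb Z$ and the mirrors are the integers. A trajectory from $\nu$ either goes straight up to $\nu+\mu$, or descends, bounces at $\nu-j$ for some $1\le j\le\mu$, and goes to $\nu+\mu-2j$. In the second case it is dominant exactly when $j\le\nu$. This is the Clebsch–Gordan rule.

For $g\in\widetilde W$ and $0\le j\le N$, let $f_j(g)\in\mathbb Z[P]$ be the sum of $e^{g_N(\mu)}$ over all sequences $(g_j,\dots,g_N)$ of passes and bounces with $g_j=g$ and $\ell(g_N)=0$. Put $b_j(g)=1$ if $\ell(gr_j)=\ell(g)-1$, and $b_j(g)=0$ otherwise. Then
$$f_{j-1}(g)=f_j(g)+b_j(g)\,f_j(gr_j),\qquad f_j(\tau_\eta g)=e^\eta f_j(g)\quad(\eta\in P).\tag{1}$$

## 3. The symmetry lemma

Fix a simple root $\alpha$. Put $s=s_\alpha$, and call $h(x)=\langle x,\alpha^\vee\rangle$ the *height* of $x$. For $k\in\mathbb Z$, the reflection in the mirror $h=k$ is $s_k=\tau_{k\alpha}s$. Let
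$$S_k=\{f\in\mathbb Z[P]: f=e^{k\alpha}s(f)\}$$
be the additive group of elements symmetric about that mirror. Directly from the definition,
$$e^\eta S_k=S_{k+h(\eta)}\quad(\eta\in P),\qquad (1+e^\alpha)S_{-1}\subset S_0.\tag{2}$$

Call $g\in\widetilde W$ *falling* if $\bar g^{-1}\alpha<0$, or equivalently if $\ell(sg)=\ell(g)-1$. Exactly one of $g$ and $sg$ is falling.

Part (a) of the lemma says that the possible destinations of a falling ball are symmetric about the next horizontal mirror below it.

**Lemma.** *Suppose that $g$ is falling and that $k<h<k+1$ on $gI_j$, where $k\in\mathbb Z$. Then*
$$\text{(a)}\quad f_j(g)\in S_k,\qquad\qquad\text{(b)}\quad f_j(g)+f_j(s_{k+1}g)\in S_{k+1}.$$

*Proof.* We use downward induction on $j$. By (1) and (2), translating $g$ by a weight gives an equivalent statement, and $h(P)=\mathbb Z$. So for each $j$ it suffices to treat $k=-1$, in which case $s_{k+1}=s$.

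Let $j=N$. Since $\ell(g)>0$, we have $f_N(g)=0$. Also $f_N(sg)=0$ unless $sg$ is a translation. In that case $f_N(sg)=e^\lambda$, where $\lambda+\epsilon\in sgI_N$. Both $h(\lambda+\epsilon)$ and $h(\epsilon)$ then lie in $(0,1)$, so $h(\lambda)=0$ and $e^\lambda\in S_0$.

Now assume the lemma for $j$, and let $g$ be falling with $-1<h<0$ on $gI_{j-1}$. Abbreviate $f_j,b_j,r_j,\beta_j$ to $f,b,r,\beta$. The next mirror $gH_j$ is orthogonal to $\bar g\beta$. Since $g$ is falling, $\bar g\beta\ne\alpha$.

*Case 1: $\bar g\beta\ne-\alpha$.* The common endpoint of $gI_{j-1}$, $gI_j$ and $grI_j$ lies on no mirror except $gH_j$, so its height is not an integer. Hence all three intervals lie in the strip $-1<h<0$.

If $gr$ is falling, then $s$ lowers both $\ell(g)$ and $\ell(gr)$ by one, so $b(sg)=b(g)$. Now (a) and (b) follow from (1) and the induction hypothesis for $g$ and $gr$.

If $gr$ is not falling, then $b(g)=0$. Indeed, $b(g)=1$ would give $\bar g\beta<0$ by (F1), hence $s\bar g\beta<0$ by (F2), and hence
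$$\ell(sgr)<\ell(sg)=\ell(g)-1=\ell(gr),$$
which would make $gr$ falling. Moreover, $sgr$ is falling and $0<h<1$ on $sgrI_j$, so $f(sgr)\in S_0$ by induction. Thus (1) gives
$$f_{j-1}(g)=f(g),\qquad f_{j-1}(sg)\in f(sg)+S_0.$$
Again (a) and (b) follow from the induction hypothesis for $g$.

*Case 2: $\bar g\beta=-\alpha$.* Here $h(\bar g\mu)=-\langle\mu,\beta^\vee\rangle<0$, so the height decreases along $gI_{j-1}$. Therefore $gH_j$ is the mirror $h=-1$, and $-2<h<-1$ on $gI_j$. It follows that
$$gr=s_{-1}g=\tau_{-\alpha}sg,\qquad b(g)=1,\qquad b(sg)=0.$$
Put $u=f(g)$ and $v=f(gr)$, so that $f(sg)=e^\alpha v$. By induction, $u\in S_{-2}$ and $u+v\in S_{-1}$. Hence $f_{j-1}(g)=u+v\in S_{-1}$, and by (2),
$$f_{j-1}(g)+f_{j-1}(sg)=u+v+e^\alpha v=(1+e^\alpha)(u+v)-e^\alpha u\in S_0.\qquad\blacksquare$$

## 4. Multiplicities count dominant trajectories

**Proposition.** *For $\lambda,\nu\in P^+$, the multiplicity $m_R(\lambda;\mu,\nu)$ is the number of dominant trajectories from $\nu$ to $\lambda$.*

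*Proof.* Put $F=\sum_{w\in W}f_0(w)$. By (1), $e^\nu F$ is the sum of $e^{g_N(\mu)}$ over all trajectories from $\nu$.

*Step 1: $F$ is $W$-invariant.* Fix a simple root $\alpha$, and split $W$ into pairs $\{w,sw\}$ with $w$ falling. Then $-1<h(w\epsilon)<0$, so $f_0(w)+f_0(sw)$ is $s$-invariant by part (b) of the lemma.

*Step 2: non-dominant trajectories contribute zero to $J(e^\nu F)$.* Given a non-dominant trajectory from $\nu$, let $j$ be the first index with $g_jI_j\not\subset C$. This interval meets no mirror, so there is a simple root $\alpha$ whose height $h$ is negative on all of it. We claim that $g_j$ is falling and that $-1<h<0$ on $g_jI_j$.

* If $j=0$, then $h(\nu)+h(\bar g_0\epsilon)<0$. Here $h(\nu)$ is a nonnegative integer and $|h(\bar g_0\epsilon)|<1$. So $h(\nu)=0$ and $-1<h(\bar g_0\epsilon)<0$. Since $\epsilon\in C$, this gives $\bar g_0^{-1}\alpha<0$.
* If $j>0$, then $g_jI_j$ begins where $g_{j-1}I_{j-1}\subset C$ ends, so it begins at height $0$. Hence it lies in $-1<h<0$, and $h(\bar g_j\mu)<0$. Since $\mu$ is dominant, $\bar g_j^{-1}\alpha<0$.

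Group the non-dominant trajectories by this initial part $(g_0,\dots,g_j)$. Each group contributes $f_j(g_j)$ to $e^\nu F$, and $f_j(g_j)\in S_{-1}$ by part (a) of the lemma. Since $h(\rho)=1$, (2) shows that $e^\rho f_j(g_j)$ is $s$-invariant. Hence $J(f_j(g_j))=0$.

*Step 3: conclusion.* If a dominant trajectory goes to $\lambda\in P$, then $\lambda+\epsilon\in C$, so $\lambda\in P^+$. Step 1 gives $J(e^\nu F)=F\,J(e^\nu)$. Dividing by $J(1)$ and using Step 2 and (F3), we obtain
$$F\chi_\nu=\sum_{\substack{\text{dominant trajectories}\\ \text{from }\nu}}\chi_{g_N(\mu)}.\tag{3}$$

Take $\nu=0$. A dominant trajectory from $0$ has $g_0\in W$ and $g_0\epsilon\in C$. So $g_0=1$, and no bounce is possible. The constant trajectory $(1,\dots,1)$ is indeed dominant, and it goes to $\mu$. Thus (3) gives $F=\chi_\mu$. For general $\nu$, (3) is now the assertion. $\blacksquare$

## 5. Proof of the theorem

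Identify $E'$ with $E$ by $\phi$, so that $R'=\{c(\beta)\beta:\beta\in R\}$. The two root systems have the same Weyl group, dominant chamber and length function. Since $(c(\beta)\beta)^\vee=\beta^\vee/c(\beta)$, we have $P'\subset P$ and $P'^+\subset P^+$, and every mirror of $R'$ is a mirror of $R$. Given $\mu\in P'^+$, a point $\epsilon$ chosen for $R$ as in §2 therefore also serves for $R'$.

An $R'$-trajectory becomes an $R$-trajectory when we insert a pass at each $H_j$ that is not a mirror of $R'$. This map is injective. It leaves the first term, the last term and the path of the ball unchanged. So it sends dominant trajectories from $\nu$ to $\lambda$ to dominant trajectories from $\nu$ to $\lambda$. The proposition, applied to $R'$ and to $R$, gives (A).

Decomposing a tensor product one factor at a time gives
$$[\lambda_1,\dots,\lambda_n]_R=\sum\ \prod_{i=1}^n m_R(\nu_i;\lambda_i,\nu_{i-1}),$$
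where the sum is over sequences $\nu_0,\dots,\nu_n$ in $P^+$ with $\nu_0=\nu_n=0$. The sum for $R'$ runs over a subset of these sequences, and by (A) it is termwise no larger. This proves (B).

It remains to check that an isogeny $\pi:G\to G'$ gives an integer renormalization. Let $T\subset B$ be a maximal torus and a Borel subgroup of $G$, with images $T'\subset B'$. We use the standard description of the effect of an isogeny on root data [Sp, §9.6]. The pullback $\pi^*:X(T')\to X(T)$ is injective with finite cokernel. Moreover, $\pi$ matches the root subgroups by a bijection $\beta\mapsto\beta'$ such that
$$\pi^*\beta'=c(\beta)\beta,\qquad \langle\pi^*x,\beta^\vee\rangle=c(\beta)\langle x,\beta'^\vee\rangle\quad(x\in X(T')),$$
where each $c(\beta)$ is a power of $p$.

The bijection preserves positivity because $\pi(B)=B'$. The two identities give $s_\beta\pi^*=\pi^*s_{\beta'}$. Hence a Weyl-invariant inner product on $X(T)\otimes\mathbb R$ pulls back to a Weyl-invariant inner product on $X(T')\otimes\mathbb R$, and for these inner products $(\pi^*,c)$ is an integer renormalization. Multiplicities for a connected complex semisimple group are those of its Lie algebra. So (A) and (B) apply to the complex groups with the root data of $G$ and $G'$, whether or not they are simply connected. $\blacksquare$

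**Remark.** Parts (a) and (b) of the lemma together say that
$$f_j(g)=\frac{(1-s_{k+1})f_j(s_{k+1}g)}{e^\alpha-1},$$
which is a recursion of Demazure type. Related commutation relations with Demazure operators are used in [LP1], together with the Yang–Baxter equation, to prove a Chevalley formula in $K$-theory. Here the recursion is asserted for every tail of one fixed segment. This is why it can be proved one mirror at a time, without comparing different alcove paths or constructing operators on trajectories.
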